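# A short proof of the existence of large self-similar solutions to the damped viscoelastic Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lai, Lin and Wang proved that the damped viscoelastic Navier–Stokes equations have a forward self-similar solution for every divergence-free, locally Hölder datum that is homogeneous of degree −1. The solution is smooth for $t>0$ and Hölder continuous up to $t=0$ away from the origin. We give a short, self-contained proof. The new step is an inequality, obtained from one application of Hölder's inequality, that converts an unweighted $L^6$ bound on the profile into pointwise decay. It makes local Leray solutions, ε-regularity and weighted energy estimates unnecessary.

## 1. Introduction

Fix $\mu,\nu>0$ and consider, on $\mathbb R^3\times(0,\infty)$, the system

$$
\begin{aligned}
\partial_tu-\mu\Delta u+(u\cdot\nabla)u+\nabla p&=\nabla\cdot(FF^t),\\
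\partial_tF-\nu\Delta F+(u\cdot\nabla)F&=(\nabla u)F,\\
\operatorname{div}u=0,\qquad \operatorname{div}F&=0 .
\end{aligned}\tag{1}
$$

Here $F$ is a $3\times3$ matrix, and $\operatorname{div}F=0$ means that its columns are divergence free. A solution is *self-similar* if $(u,p,F)(x,t)=(\lambda u,\lambda^2p,\lambda F)(\lambda x,\lambda^2t)$ for all $\lambda>0$. Put

$$
\rho(x,t)=|x|+\sqrt t,\qquad \Omega=(\mathbb R^3\times[0,\infty))\setminus\{(0,0)\}.
$$

Hölder exponents on $\Omega$ refer to the parabolic distance $d=|x-x'|+|t-t'|^{1/2}$. Unless stated otherwise, constants $C$ depend only on $\mu$, $\nu$ and their subscripts.

**Theorem.** *Let $u_0,F_0$ be measurable, divergence free and homogeneous of degree $-1$, with $|u_0(x)|+|F_0(x)|\le C_*/|x|$ for some $C_*<\infty$.*

*(a) System (1) has a self-similar solution $(u,p,F)$, smooth on $\mathbb R^3\times(0,\infty)$, such that*

$$
|u|+|F|\le \frac M\rho,\qquad |u-e^{\mu t\Delta}u_0|+|F-e^{\nu t\Delta}F_0|\le CM^2\frac{\sqrt t}{\rho^2},
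$$

*where $M=C(1+C_*)^{15}$. In particular $(u,F)(t)\to(u_0,F_0)$ in $L^2_{\rm loc}$ as $t\to0$.*

*(b) Suppose also that $u_0,F_0\in C^\gamma_{\rm loc}(\mathbb R^3\setminus\{0\})$ with $0<\gamma<1$. Then $(u,F)$, given the value $(u_0,F_0)$ at $t=0$, is locally $\gamma$-Hölder on $\Omega$. The pressure extends to $\Omega$ and is locally Hölder there with every exponent less than $\gamma$.*

This contains the main theorem of Lai, Lin and Wang [LLW, Theorem 1.1].

### Previous proofs

There are two established approaches.

*Local regularity.* Jia and Šverák [JS] proved the Navier–Stokes case by Leray–Schauder theory in a space of decaying profiles; see also Tsai [T]. Their a priori bound rests on local Leray solutions, an ε-regularity theorem for a perturbed system, and local-in-space smoothing near $t=0$. The proof in [LLW] rebuilds these three tools for (1).

*Energy estimates.* Korobkov and Tsai [KT] obtained an $H^1$ bound for the nonlinear part of the Navier–Stokes profile by contradiction. Bradshaw and Tsai [BT] obtained it directly, by cutting off the heat profile. C.-C. Lai [L] extended their method to (1) with $L^{3,\infty}$ data. This is the simplest earlier construction for (1) that I know. It gives solutions that are smooth for $t>0$ and attain the data in $L^2_{\rm loc}$. It does not by itself give pointwise decay or Hölder continuity at $t=0$.

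To recover decay, Lai, Miao and Zheng [LMZ1] added a second stage of weighted Sobolev estimates. Yang [Y] carried this out for the MHD system with Lipschitz data. The recent decay theorems [HS, LMZ2, LZZ], in other dimensions, also assume data that are at least Lipschitz away from the origin. For Navier–Stokes decay estimates with rough data, see Bradshaw and Phelps [BP].

### What is new

The contribution is the proof. Let $B(W)$ be the Duhamel term generated by a profile $W$, and let $\|W\|=\sup_y(1+|y|)|W(y)|$. The usual estimate $\|B(W)\|\le C\|W\|^2$ closes only for small data. We prove

$$
\|B(W)\|\le C\,\|W\|^{4/5}\,\|W\|_{L^6}^{6/5}. \tag{2}
$$

I have not found this inequality in the literature. Since $4/5<1$, it turns the unweighted energy bound into the a priori bound needed in the Jia–Šverák scheme. One fixed point argument on $\mathbb R^3$ then gives existence and decay together, and Hölder continuity at $t=0$ becomes a linear estimate.

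Thus (2) replaces all the local regularity theory of the first approach. It also replaces the approximation schemes and weighted Sobolev estimates of the second. The polynomial bound in (a) and the statement on the pressure in (b) are by-products.

The other ingredients are known, and we prove them for completeness. Lemma 1 is a version of linear estimates in [JS, T]. Lemma 3 is a routine bootstrap. Lemma 4 is the energy argument of [BT, L], in which we cut off a vector potential. That device goes back to Leray and Hopf and is also used in [LZZ].

Apart from textbook facts on Sobolev spaces and on the heat and Newtonian kernels, we quote only the Oseen kernel bounds (5) and the following result.

**Leray–Schauder theorem** [GT, Theorem 11.3]. *Let $T$ be a continuous map of a Banach space into itself that sends bounded sets to relatively compact sets. If the solutions of $W=\sigma T(W)$, $0\le\sigma\le1$, form a bounded set, then $T$ has a fixed point.*

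## 2. The fixed point problem

### Structure of the equations

Write $w=(w^0,w^1,w^2,w^3)\in(\mathbb R^3)^4$, where $w^0=u$ and $w^1,w^2,w^3$ are the columns of $F$. Write $w_0$ for the datum. Call $w$ *solenoidal* if all four blocks are divergence free in distributions. For $w_0$ it does not matter whether this is required on $\mathbb R^3$ or on $\mathbb R^3\setminus\{0\}$, since cutting a test function off in $|x|<\varepsilon$ produces an error $O(\varepsilon)$.

Let $D=\operatorname{diag}(\mu,\nu,\nu,\nu)$ and $\kappa=\min(\mu,\nu,\frac14)$. The Leray projection $\mathbb P$, the curl and the cross product act block by block. Repeated indices are summed from 1 to 3. For $a,b\in(\mathbb R^3)^4$ and $j=1,2,3$, define

$$
N_j(a)b=\Big(a^0_jb^0-a^k_jb^k,\ \ (a^0_jb^l-a^l_jb^0)_{l=1,2,3}\Big),\qquad Q_j(a)=N_j(a)a .
$$

For solenoidal $w$, system (1) reads

$$
\partial_tw-D\Delta w+\partial_jQ_j(w)+(\nabla p,0,0,0)=0 .
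$$

The last three blocks of $\partial_jQ_j(w)$ are divergences of antisymmetric matrices, so $\mathbb P$ leaves them unchanged. It therefore suffices to find a solenoidal $w$ satisfying the first equation below and to define $p$ by the second:

$$
\partial_tw-D\Delta w+\mathbb P\partial_jQ_j(w)=0,\qquad p=(-\Delta)^{-1}\partial_i\partial_jf_{ij},\quad f=u\otimes u-FF^t. \tag{3}
$$

The matrix $N_j(a)$ is linear in $a$. It is symmetric, because

$$
c\cdot N_j(a)b=a^0_j\,b\cdot c-a^k_j(b^k\cdot c^0+b^0\cdot c^k).
$$

If $W$ is smooth and solenoidal, then $\partial_j[N_j(W)]=0$. Hence, for smooth $Z$,

$$
N_j(W)Z\cdot\partial_jZ=\tfrac12\,\partial_j\big(N_j(W)Z\cdot Z\big). \tag{4}
$$

### Kernels

Let $K_j(x,t)$ be the kernel of $e^{tD\Delta}\mathbb P\partial_j$. Its blocks are first derivatives of the Oseen tensor. It is smooth for $t>0$, has solenoidal columns, and satisfies $K_j(\lambda x,\lambda^2t)=\lambda^{-4}K_j(x,t)$. The classical bounds ([S]; see also [T, §2]) are

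$$
|K_j|\le C\rho^{-4},\qquad|\nabla K_j|\le C\rho^{-5},\qquad|\partial_tK_j|\le C\rho^{-6}. \tag{5}
$$

We use one elementary integral repeatedly. For $a\in\{1,2\}$, $b>3$ and $0\le s<t$,

$$
\int_{\mathbb R^3}\rho(x-z,t-s)^{-b}\rho(z,s)^{-a}\,dz\le C_b\,(t-s)^{(3-b)/2}\rho(x,t)^{-a}. \tag{6}
$$

To prove it, let $r=\rho(x,t)$, so that $r\le\rho(x-z,t-s)+\rho(z,s)$. Where $\rho(z,s)\ge r/2$, bound the second factor by $Cr^{-a}$ and integrate the first. Elsewhere, $|z|<r/2$ and $\rho(x-z,t-s)>r/2$. That region contributes at most $C_br^{3-b-a}$, which suffices because $r\ge\sqrt{t-s}$.

The heat flow $e^{tD\Delta}w_0$ is solenoidal and self-similar, with profile $W_0=e^{D\Delta}w_0$. Every derivative of a Gaussian is $O((1+|x|)^{-4})$. So (6) with $s=0$ and $t=1$ gives

$$
|\nabla^kW_0(y)|\le \frac{C_kC_*}{1+|y|}\qquad(k\ge0). \tag{7}
$$

### The map

Let $X$ be the Banach space of continuous solenoidal fields $W:\mathbb R^3\to(\mathbb R^3)^4$ with

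$$
\|W\|=\sup_y\,(1+|y|)|W(y)|<\infty .
$$

Then $W_0\in X$ and $X\subset L^4\cap L^6$. For $W\in X$, put $w(x,t)=t^{-1/2}W(x/\sqrt t)$, so that $|w|\le\|W\|/\rho$. Define

$$
v(x,t)=-\int_0^t\!\!\int_{\mathbb R^3}K_j(x-z,t-s)\,Q_j(w(z,s))\,dz\,ds,\qquad B(W)=v(\cdot,1). \tag{8}
$$

We set $v(\cdot,0)=0$. By scaling, $v(x,t)=t^{-1/2}B(W)(x/\sqrt t)$ for $t>0$. We seek a fixed point of

$$
T(W)=W_0+B(W).
$$

**Lemma 1.** *For $W\in X$,*

$$
|v(x,t)|\le C\|W\|^2\sqrt t\,\rho(x,t)^{-2}. \tag{9}
$$

*If $0<\alpha<1$ and $(x,t),(x',t')\in\Omega$ are at distance $d$, with $t\le t'\le t_1$, then*

$$
|v(x,t)-v(x',t')|\le C_{\alpha,t_1}\|W\|^2d^\alpha\big(\rho(x,t)^{-2}+\rho(x',t')^{-2}\big). \tag{10}
$$

*The map $B:X\to X$ is continuous and sends bounded sets to relatively compact sets.*

*Proof.* Since $|Q_j(w)|\le C\|W\|^2\rho^{-2}$, estimate (9) follows from (5) and (6) with $a=2$, $b=4$. In the same way, the times $t<s<t'$ contribute at most $C\|W\|^2\sqrt{t'-t}\,\rho(x',t')^{-2}$ to the left side of (10).

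For $s<t$, let $r$ be the smaller of $\rho(x-z,t-s)$ and $\rho(x'-z,t'-s)$. Then

$$
|K_j(x-z,t-s)-K_j(x'-z,t'-s)|\le Cd^\alpha r^{-4-\alpha}.
$$

Indeed, if $d\ge r/2$ this follows from the first bound in (5). If $d<r/2$, the mean value theorem bounds the difference by $C(dr^{-5}+d^2r^{-6})$. Now apply (6) at each of the two points, with $a=2$ and $b=4+\alpha$. The time integrals converge because $(1+\alpha)/2<1$. This proves (10).

The field $B(W)$ is continuous by (10), and solenoidal because the columns of $K_j$ are. The proof of (9) shows that $B$ is the restriction to the diagonal of a bounded bilinear map, so $B$ is continuous. For $W$ in a bounded set, the fields $B(W)$ are equicontinuous and uniformly $O((1+|y|)^{-2})$. Their tails are thus uniformly small in the norm of $X$, and the Arzelà–Ascoli theorem gives compactness. ∎

## 3. The sublinear inequality

The idea is as follows. As $s$ varies, $w(y,s)=s^{-1/2}W(y/\sqrt s)$ samples $W$ along the ray through $y$, at speed at least $|y|/2$. The time integral in (8) should therefore gain a factor $1/|y|$ from integrability of $W$ alone.

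**Lemma 2.** *Every $W\in X$ satisfies $\|B(W)\|\le C\|W\|^{4/5}\|W\|_{L^6}^{6/5}$.*

*Proof.* Fix $y$, and write $r=|y-x|+\sqrt{1-s}$. Let

$$
\psi(r)=\min(r^{-4/5},r^{-4}),
$$

which is decreasing and integrable on $(0,\infty)$. By (5) and Hölder's inequality with exponents $5/4$ and $5$,

$$
|B(W)(y)|\le C\int_0^1\!\!\int r^{-4}|w(x,s)|^2\,dx\,ds\le C\,I^{4/5}J^{1/5},
$$

where

$$
I=\int_0^1\!\!\int r^{-5}\big(s\,\psi(r)\big)^{-1/4}|w|\,dx\,ds,\qquad J=\int_0^1\!\!\int s\,\psi(r)\,|w|^6\,dx\,ds .
$$

We have $r^{-5}\psi(r)^{-1/4}\le r^{-24/5}+r^{-4}$ and $|w|\le\|W\|/\rho$. So (6) with $a=1$ gives

$$
I\le\frac{C\|W\|}{1+|y|}\int_0^1s^{-1/4}(1-s)^{-9/10}\,ds\le\frac{C\|W\|}{1+|y|}.
$$

In $J$, substitute $s=\lambda^2$ and $x=\lambda z$. The powers of $\lambda$ cancel, leaving

$$
J=2\int_{\mathbb R^3}|W(z)|^6\,g(z)\,dz,\qquad g(z)=\int_0^1\psi\big(|y-\lambda z|+\sqrt{1-\lambda^2}\big)\,d\lambda .
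$$

We claim that $g(z)\le C/(1+|y|)$ for every $z$.

- If $|y|\le1$, then $g(z)\le\int_0^1(1-\lambda^2)^{-2/5}d\lambda\le C$.
- If $|y|>1$ and $|z|\le|y|/2$, then $g(z)\le\psi(|y|/2)\le C/|y|$.
- If $|y|>1$ and $|z|>|y|/2$, then
$$
g(z)\le\int_{\mathbb R}\psi\big(\big||y|-\lambda|z|\big|\big)\,d\lambda=\frac2{|z|}\int_0^\infty\psi\le\frac C{|y|}.
$$

Hence $J\le C\|W\|_{L^6}^6/(1+|y|)$. Combining the bounds for $I$ and $J$ proves the lemma. ∎

## 4. Smoothness and the energy bound

Throughout this section, $W\in X$ satisfies $W=\sigma T(W)$ for some $\sigma\in[0,1]$. Thus

$$
W=\sigma(W_0+V),\qquad V=B(W).
$$

Let $L=-D\Delta-\frac12-\frac12\,y\cdot\nabla$.

**Lemma 3.** *The fields $V$ and $Q_j(W)$ belong to $H^m(\mathbb R^3)$ for every $m$. The equations*

$$
\partial_tv-D\Delta v=-\mathbb P\partial_jQ_j(w)\quad(t>0),\qquad LV=-\mathbb P\partial_jQ_j(W) \tag{11}
$$

*hold classically.*

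*Proof.* By (9), $V\in L^2\cap L^\infty$. Suppose that $V\in H^m$ for some real $m\ge0$. Then

$$
G_j:=Q_j(W)=\sigma^2\big[Q_j(W_0)+N_j(W_0)V+N_j(V)W_0+Q_j(V)\big]\in H^m .
$$

For the first three terms this follows from (7), which puts every derivative of $W_0$ in $L^4\cap L^\infty$. For the last, it holds because $H^m\cap L^\infty$ is an algebra [BCD, Chapter 2].

The Fourier transform of (8) is

$$
\widehat V(\xi)=-\int_0^1e^{-(1-s)|\xi|^2D}\,\mathbb P(\xi)\,i\xi_j\,s^{1/2}\,\widehat G_j(\sqrt s\,\xi)\,ds .
$$

With $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, we have $\langle\xi\rangle\le\langle\sqrt s\,\xi\rangle\langle\sqrt{1-s}\,\xi\rangle$ and $\langle\xi\rangle\le(1-s)^{-1/2}\langle\sqrt{1-s}\,\xi\rangle$. Therefore

$$
\langle\xi\rangle^{m+3/2}e^{-\kappa(1-s)|\xi|^2}\le C_m(1-s)^{-3/4}\langle\sqrt s\,\xi\rangle^m .
$$

Minkowski's inequality now gives

$$
\|V\|_{H^{m+1/2}}\le C_m\|G\|_{H^m}\int_0^1(1-s)^{-3/4}s^{-1/4}\,ds<\infty .
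$$

By induction, $V$ and $G_j$ lie in every $H^m$.

Since $\|Q_j(w(s))\|_{L^2}=s^{-1/4}\|G_j\|_{L^2}$ is integrable at $s=0$, Duhamel's principle gives the first equation in (11) in distributions. Both sides are smooth for $t>0$, because their profiles are smooth. Setting $t=1$ gives the second equation. ∎

**Lemma 4.** *We have $\|W\|_{L^6}\le C(1+C_*)^{5/2}$, uniformly in $\sigma$.*

*Proof.* We first split $W_0$ into a compactly supported part and a small part. Let

$$
\Psi(y)=\int_0^1\lambda W_0(\lambda y)\times y\,d\lambda .
$$

Since $W_0$ is solenoidal, the curl of the integrand is $\partial_\lambda[\lambda^2W_0(\lambda y)]$. Thus $\operatorname{curl}\Psi=W_0$. By (7), $|\nabla^k\Psi|\le C_kC_*$ for $k\ge0$.

Fix $\chi\in C_c^\infty(\{|y|<2\})$ equal to 1 for $|y|\le1$. For $R\ge1$, put $\chi_R=\chi(\cdot/R)$ and

$$
\Phi=\operatorname{curl}(\chi_R\Psi)=\chi_RW_0+\nabla\chi_R\times\Psi,\qquad A=W_0-\Phi .
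$$

Both fields are solenoidal. The field $A$ vanishes for $|y|\le R$, and $\Phi$ vanishes for $|y|\ge2R$. Also $|\nabla^k\Phi|\le CC_*/(1+|y|)$ for $k\le2$. Hence, with constants independent of $R$,

$$
|A(y)|\le\frac{CC_*}{R+|y|},\qquad\|L\Phi\|_{L^2}\le CC_*R^{3/2}. \tag{12}
$$

Put $Z=W-\sigma A=\sigma(V+\Phi)$. This field is solenoidal. By Lemma 3 it lies in every $H^m$ and satisfies

$$
LZ=-\sigma\mathbb P\partial_jQ_j(W)+\sigma L\Phi .
$$

Multiply by $\chi_nZ$, integrate, and let $n\to\infty$. The only term with an unbounded coefficient is

$$
-\frac12\int\chi_nZ\cdot(y\cdot\nabla)Z=\frac14\int(3\chi_n+y\cdot\nabla\chi_n)|Z|^2\longrightarrow\frac34\|Z\|_{L^2}^2 .
$$

Using $\mathbb PZ=Z$, we obtain

$$
\int D\partial_jZ\cdot\partial_jZ+\frac14\int|Z|^2=\sigma\int Q_j(W)\cdot\partial_jZ+\sigma\int L\Phi\cdot Z .
$$

Write $Q_j(W)=N_j(W)Z+\sigma N_j(W)A$. The first part contributes zero by (4), since $W$ is bounded and $Z\in H^1$. The second is bounded pointwise by $C(|Z|+|A|)|A|$. By the Cauchy–Schwarz inequality and (12),

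$$
\begin{aligned}
\kappa\|Z\|_{H^1}&\le C\|A\|_{L^\infty}\|Z\|_{L^2}+C\|A\|_{L^4}^2+\|L\Phi\|_{L^2}\\
&\le\frac{CC_*}R\|Z\|_{H^1}+CC_*^2+CC_*R^{3/2}.
\end{aligned}
$$

Take $R$ to be a sufficiently large constant times $1+C_*$, and absorb the first term. This gives $\|Z\|_{H^1}\le C(1+C_*)^{5/2}$. The lemma follows from $H^1\subset L^6$ and $\|A\|_{L^6}\le CC_*$. ∎

## 5. Proof of the theorem

### Part (a)

Let $W\in X$ satisfy $W=\sigma T(W)$ with $0\le\sigma\le1$. By Lemma 2 and Young's inequality,

$$
\|W\|\le\|W_0\|+C\|W\|^{4/5}\|W\|_{L^6}^{6/5}\le CC_*+\tfrac12\|W\|+C\|W\|_{L^6}^6 .
$$

Lemma 4 then gives $\|W\|\le C(1+C_*)^{15}$. By Lemma 1 and the Leray–Schauder theorem, $T$ has a fixed point $W$, and it obeys this bound.

The corresponding field $w=e^{tD\Delta}w_0+v$ is self-similar and solenoidal. By Lemma 3 it is smooth for $t>0$ and solves (3). The pressure in (3) has the required scaling. It is smooth because $f(\cdot,1)$ lies in every $H^m$ and $(-\Delta)^{-1}\partial_i\partial_j$ has a bounded symbol.

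The two estimates in (a) are $|w|\le\|W\|/\rho$ and (9). Finally, $\|v(t)\|_{L^2}=t^{1/4}\|B(W)\|_{L^2}\to0$ and $e^{tD\Delta}w_0\to w_0$ in $L^2_{\rm loc}$.

### Part (b)

Constants may now depend on the data, on $\gamma$, and on the compact subset of $\Omega$ under consideration.

*The fields $u$ and $F$.* By (10), $v$ is locally $\gamma$-Hölder on $\Omega$, and it vanishes at $t=0$. It remains to consider the heat flow near a point $(x_0,0)$ with $x_0\ne0$.

Take $\eta\in C_c^\infty(\mathbb R^3\setminus\{0\})$ equal to 1 near $x_0$. The heat flow of $(1-\eta)w_0$ is smooth up to $t=0$ near $x_0$. If $\Gamma$ is the kernel of $e^{D\Delta}$, the heat flow of $\eta w_0\in C^\gamma(\mathbb R^3)$ is

$$
\int\Gamma(z)\,(\eta w_0)(x-\sqrt t\,z)\,dz .
$$

This is $\gamma$-Hölder on $\mathbb R^3\times[0,\infty)$, because $|\sqrt t-\sqrt{t'}|\le|t-t'|^{1/2}$. So $w$ is locally $\gamma$-Hölder on $\Omega$ and equals $w_0$ at $t=0$.

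*The pressure.* The tensor $f$ in (3) is locally $\gamma$-Hölder on $\Omega$, with $f(\lambda x,\lambda^2t)=\lambda^{-2}f(x,t)$. Therefore

$$
|f(x,t)-f(x',t')|\le Cd^\gamma\big(\rho(x,t)^{-2-\gamma}+\rho(x',t')^{-2-\gamma}\big)\quad\text{on all of }\Omega. \tag{13}
$$

To see this, rescale so that the smaller value of $\rho$ is 1. If $d\le1$, both points lie in the compact set $\{1\le\rho\le2\}$. If $d>1$, use $|f|\le C\rho^{-2}$.

Let $k_{ij}(z)=\partial_i\partial_j(4\pi|z|)^{-1}$ for $z\ne0$. This kernel is $O(|z|^{-3})$ and has mean zero on spheres about the origin. The pressure is

$$
p(x,t)=-\tfrac13f_{ii}(x,t)+\mathrm{p.v.}\!\int k_{ij}(z)f_{ij}(x-z,t)\,dz,
$$

and this formula also defines $p(x,0)$ for $x\neq0$.

Compare the integrals at two points of a compact subset of $\Omega$, at small distance $d$. By the mean zero property, the region $|z|<d$ contributes $O(d^\gamma)$ to each. By (13), the remaining parts differ by at most

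$$
Cd^\gamma\int_{|z|>d}|z|^{-3}\big(\rho(x-z,t)^{-2-\gamma}+\rho(x'-z,t')^{-2-\gamma}\big)\,dz\le Cd^\gamma\log\frac1d .
$$

Here we used that both values of $\rho$ are bounded below for small $|z|$, and that $2+\gamma<3$. So $p$ is locally Hölder on $\Omega$ with every exponent less than $\gamma$. ∎

**Remark.** If some columns of $F_0$ vanish, then $T$ preserves the closed subspace of $X$ on which the corresponding blocks vanish. Working in that subspace, the same proof gives the theorem for the MHD equations (one nonzero column) and the Jia–Šverák existence theorem for the Navier–Stokes equations ($F=0$).

## References

[BCD] H. Bahouri, J.-Y. Chemin, R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.

[BP] Z. Bradshaw, P. Phelps, *Spatial decay of discretely self-similar solutions to the Navier–Stokes equations*, arXiv:2202.08352.

[BT] Z. Bradshaw, T.-P. Tsai, *Forward discretely self-similar solutions of the Navier–Stokes equations II*, Ann. Henri Poincaré 18 (2017), 1095–1119.

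[GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[HS] T. Y. Hou, P. Song, *Forward self-similar solutions to the 2D hypodissipative Navier–Stokes equations*, arXiv:2603.12497.

[JS] H. Jia, V. Šverák, *Local-in-space estimates near initial time for weak solutions of the Navier–Stokes equations and forward self-similar solutions*, Invent. Math. 196 (2014), 233–265.

[KT] M. Korobkov, T.-P. Tsai, *Forward self-similar solutions of the Navier–Stokes equations in the half space*, Anal. PDE 9 (2016), 1811–1827.

[L] C.-C. Lai, *Forward discretely self-similar solutions of the MHD equations and the viscoelastic Navier–Stokes equations with damping*, arXiv:1902.10771.

[LLW] B. Lai, J. Lin, C. Wang, *Forward self-similar solutions to the viscoelastic Navier–Stokes equation with damping*, SIAM J. Math. Anal. 49 (2017), 501–529; arXiv:1601.07478.

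[LMZ1] B. Lai, C. Miao, X. Zheng, *Forward self-similar solutions of the fractional Navier–Stokes equations*, Adv. Math. 352 (2019), 981–1043.

[LMZ2] B. Lai, C. Miao, X. Zheng, *Forward self-similar solutions of the Navier–Stokes equations in $\mathbb R^n$*, arXiv:2609.33316.

[LZZ] B. Lai, R. Zhang, X. Zheng, *Smooth forward self-similar solutions of the incompressible Navier–Stokes equations in high dimensions*, arXiv:2611.22463.

[S] V. A. Solonnikov, *Estimates for solutions of a non-stationary linearized system of Navier–Stokes equations*, Trudy Mat. Inst. Steklov. 70 (1964), 213–317.

[T] T.-P. Tsai, *Forward discretely self-similar solutions of the Navier–Stokes equations*, Comm. Math. Phys. 328 (2014), 29–44.

[Y] Y. Yang, *Forward self-similar solutions to the MHD equations: existence and pointwise estimates*, arXiv:2404.02601.
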